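\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\Aff}{\mathrm{Aff}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{A lower bound for the number of $(\le k)$-facets of a point set\\ in every dimension and for every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ points in general position in $\R^d$ and count the hyperplanes spanned by $d$ of them which cut off at most $k$ of the others. We prove that there are at least $(d+1)\binom{k+d}{d}$ such hyperplanes for every $k<(n-d)/2$. Aichholzer, Garc\'ia, Orden and Ramos obtained this bound for $k<\lfloor n/(d+1)\rfloor$ and left open its extension to the whole range, which was known in the plane. We also show that the bound is attained if and only if $n\ge (d+1)(k+1)$, and we improve it by a term of order $(k-n/3)^d$ when $k>n/3$. As a consequence, we get a distribution-free lower bound for the probability that a random hyperplane cuts off a small mass.
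\end{abstract}

{\small
\noindent\textit{MSC2020 subject classifications.} Primary 52C35; Secondary 52B05, 52C10, 60D05.\\
\textit{Key words and phrases.} $k$-facet, levels in arrangements, vertex figure, lower bound, random hyperplane.}

\tableofcontents

\section{Introduction and statement of the results}

The $j$-facets of a finite subset of $\R^d$ are the simplices spanned by $d$ of its points whose hyperplane cuts off exactly $j$ other points. For $j=0$, they are the facets of the convex hull. For larger $j$, they appear in the analysis of randomized geometric algorithms \cite{CS} and in the study of crossing numbers \cite{AF,LVWW}. The extremal number of $j$-facets is poorly understood, but the cumulative count over $j\le k$ is more tractable. For instance, Clarkson and Shor \cite{CS} found the order of its maximum in every fixed dimension. The present work deals with its minimum.

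In the plane, Lov\'asz, Vesztergombi, Wagner and Welzl \cite{LVWW} and, independently, \'Abrego and Fern\'andez-Merchant \cite{AF} proved that there are at least $3\binom{k+2}{2}$ such edges for every $k<(n-2)/2$. It is essential for their bound on the rectilinear crossing number that this holds up to the middle level. The estimate was improved for $k\ge\lfloor n/3\rfloor$ in \cite{AGOR07}, and Streltsova and Wagner \cite{SW} recently proved a version for vector configurations in $\R^3$.

In higher dimension, Aichholzer, Garc\'ia, Orden and Ramos \cite{AGOR09} established the lower bound $(d+1)\binom{k+d}{d}$ for $k<\lfloor n/(d+1)\rfloor$, and showed that it is tight there. Their proof counts the facets met by rays issued from a centerpoint, by means of a theorem of Welzl \cite{Welzl}. The restriction on $k$ reflects the fact that a centerpoint may have depth only about $n/(d+1)$. They left open whether it can be removed, and proposed to do so through the conjectural existence of a so-called simplicial half-net. To our knowledge, the question has remained open for every $d\ge3$. In this paper, we remove the restriction by a different and elementary argument.

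Let us fix the notation. Throughout, $S$ is a set of $n\ge d+1$ points of $\R^d$ in \emph{general position}, meaning that no hyperplane contains $d+1$ of them. An \emph{oriented facet} of $S$ is a pair $(F,H)$, where $F\subset S$ has $d$ elements and $H$ is one of the two open half-spaces bounded by the affine hull $\Aff(F)$. It is a \emph{$j$-facet} if $\#(S\cap H)=j$, and a \emph{$(\le k)$-facet} if $\#(S\cap H)\le k$. We denote by $E_k(S)$ the number of $(\le k)$-facets, with the convention $E_{-1}(S)=0$. We always work under the condition
\begin{equation}\label{eq:range}
n\ge 2k+d+1,
\end{equation}
which says that $k$ is less than half the number of points outside $F$. Under \eqref{eq:range}, each set $F$ supports at most one $(\le k)$-facet.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $k\ge0$ and $n\ge 2k+d+1$. Every set $S$ of $n$ points in general position in $\R^d$ satisfies
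\begin{equation}\label{eq:main}
E_k(S)\ge (d+1)\binom{k+d}{d}.
\end{equation}
\end{theorem}

Condition \eqref{eq:range} cannot be relaxed to $n\ge 2k+d$ in general, since four points in convex position in the plane have $E_1=8<9$.

The threshold $n/(d+1)$ thus plays no role in the validity of \eqref{eq:main}. We show that it determines exactly when the bound is sharp.

\begin{theorem}\label{thm:equality}
Let $d\ge2$, $k\ge0$ and $n\ge 2k+d+1$. There is a set of $n$ points in general position in $\R^d$ with equality in \eqref{eq:main} if and only if $n\ge(d+1)(k+1)$.
\end{theorem}

The ``if'' part is due to \cite{AGOR09} and we include a proof for completeness. For the converse, we show that every extremal set contains $d+1$ disjoint chains of $k+1$ points, one issued from each vertex of its convex hull.

Our method also carries planar improvements of \eqref{eq:main} to all dimensions. For $d\ge2$, define the non-negative integers $\varphi_d(t)$, $t\in\mathbb Z$, by $\varphi_d(t)=0$ for $t\le0$ and
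\begin{equation}\label{eq:phi}
\sum_{t\ge1}\varphi_d(t)z^{t}=\frac{z}{(1-z)^2(1-z^3)(1-z^2)^{d-2}}.
\end{equation}

\begin{theorem}\label{thm:improved}
Let $d\ge2$, $k\ge 0$ and $n\ge 2k+d+2$. Every set $S$ of $n$ points in general position in $\R^d$ satisfies
\[
E_k(S)\ge (d+1)\binom{k+d}{d}+\frac{d+1}{3}\,\varphi_d(3k+d+1-n).
\]
\end{theorem}

Applied to a large random sample, this gives an inequality which holds for all non-degenerate distributions. We write $x_+=\max(x,0)$.

\begin{corollary}\label{cor:random}
Let $d\ge2$ and let $\mu$ be a probability measure on $\R^d$ which vanishes on hyperplanes. Let $Y$ be the smaller of the $\mu$-measures of the two half-spaces bounded by the affine hull of $d$ independent points with law $\mu$. Then, for every $0<y<1/2$,
\[
\PR(Y\le y)\ge (d+1)\Big(y^d+\big(\tfrac32\big)^{d-2}\big(y-\tfrac13\big)_+^d\Big).
\]
\end{corollary}

We do not determine the exact minimum of $E_k$ for $n<(d+1)(k+1)$, which is not known for all $k$ even in the plane. We also do not decide whether simplicial half-nets always exist.

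The proof of Theorem \ref{thm:main} rests on the removal of one vertex $p$ of the convex hull. Some of the $(\le k)$-facets are then accounted for by $S\setminus\{p\}$, and others by the vertex figure at $p$. The difficulty is to bound from below the number of remaining ones, which are the $k$-facets that keep $p$ on their large side. We obtain enough of them by rotating the $(\le k)$-facets through $p$ away from $p$. The deletion scheme is modelled on the \emph{invariant edges} of \'Abrego, Aichholzer, Fern\'andez-Merchant, Ramos and Salazar \cite{AAFRS}, and rotating a hyperplane about a flat of codimension two is a classical device which goes back to Lov\'asz \cite{Lovasz}. The new point is that their combination gives a recursion in the dimension which loses nothing.

Section \ref{sec:main} contains this recursion and the proof of Theorem \ref{thm:main}. Section \ref{sec:equality} treats the case of equality. In Section \ref{sec:improved}, we prove Theorem \ref{thm:improved} and Corollary \ref{cor:random}. The first two of these sections are self-contained, and the last one uses the planar bound of \cite{AGOR07}.

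\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{Removing a vertex of the convex hull}

Let $d\ge2$ and let $p$ be a vertex of $\Conv(S)$. Choose a hyperplane $\Pi$ which strictly separates $p$ from $S\setminus\{p\}$. The \emph{vertex figure} of $S$ at $p$ is the set
\[
S/p=\{[p,x]\cap\Pi:\ x\in S\setminus\{p\}\}.
\]
Since $S$ is in general position, $S/p$ consists of $n-1$ distinct points in general position in $\Pi\simeq\R^{d-1}$. A half-space whose boundary passes through $p$ contains $x$ if and only if it contains $[p,x]\cap\Pi$. Hence the $j$-facets $(F,H)$ of $S$ with $p\in F$ are in bijection with the $j$-facets of $S/p$.

We denote by $I_k(S,p)$ the number of $k$-facets $(F,H)$ of $S$ such that $p\notin F$ and $p\notin H$.

\begin{lemma}\label{lem:split}
For every $k\ge0$,
\[
E_k(S)=E_k(S/p)+E_{k-1}(S\setminus\{p\})+I_k(S,p).
\]
\end{lemma}

\begin{proof}
The first term counts the $(\le k)$-facets with $p\in F$. Consider now an oriented facet $(F,H)$ with $p\notin F$, and let $j$ be the number of points of $S\setminus\{p\}$ in $H$. Then $\#(S\cap H)$ equals $j+1$ if $p\in H$ and $j$ otherwise. Consequently, $(F,H)$ is a $(\le k)$-facet of $S$ if and only if either $j\le k-1$, or $j=k$ and $p\notin H$. These two cases give the last two terms.
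\end{proof}

\subsection{Rotating a facet away from the vertex}

The next lemma is the step in which we use that $k$ lies below the middle level.

\begin{lemma}\label{lem:rotation}
If $n\ge 2k+d+1$, then $d\,I_k(S,p)\ge E_k(S/p)$.
\end{lemma}

\begin{proof}
We construct a map from the $(\le k)$-facets through $p$ to the facets counted by $I_k(S,p)$, and we show that it is at most $d$-to-one.

\medskip
\noindent\textbf{Step 1. Construction of the map.}
Let $(R\cup\{p\},H_0)$ be a $j$-facet of $S$ with $j\le k$ and $\#R=d-1$. We project $\R^d$ orthogonally along the $(d-2)$-dimensional flat $\Aff(R)$ onto a plane, in which the image of $R$ is taken as the origin. We choose linear coordinates $(\xi,\eta)$ in this plane such that $H_0=\{\eta>0\}$ and $p$ has coordinates $(1,0)$. For $\theta\in[0,\pi]$, we put
\[
H_\theta=\{\eta\cos\theta-\xi\sin\theta>0\},\qquad N(\theta)=\#(S\cap H_\theta).
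\]
The boundary of each $H_\theta$ contains $R$. For $0<\theta<\pi$, the point $p$ is outside the closure of $H_\theta$.

By general position, $\partial H_\theta$ contains at most one point of $S\setminus R$. For $\theta=0$ and $\theta=\pi$, this point is $p$. Therefore $N(\theta)=j\le k$ for small $\theta>0$, whereas for $\theta<\pi$ close to $\pi$,
\[
N(\theta)=n-d-j\ge n-d-k\ge k+1 .
\]
In between, $N$ changes only at the finitely many angles where $\partial H_\theta$ meets a point of $S\setminus R$, and its two one-sided limits at such an angle differ by exactly $1$. Let $\theta^*\in(0,\pi)$ be the first angle at which $N$ passes from $k$ to $k+1$, and let $q$ be the point met at that angle. As $H_{\theta^*}$ is open, it contains exactly $k$ points of $S$. Thus $(R\cup\{q\},H_{\theta^*})$ is a $k$-facet, and $p$ belongs neither to $R\cup\{q\}$ nor to $H_{\theta^*}$. We take it as the image of $(R\cup\{p\},H_0)$.

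\medskip
\noindent\textbf{Step 2. Number of preimages.}
If $(R\cup\{p\},H_0)$ is mapped to $(F,H)$, then $R$ is one of the $d$ subsets of $F$ of cardinality $d-1$. Moreover, $R$ determines $H_0$, because by \eqref{eq:range} the set $R\cup\{p\}$ supports at most one $(\le k)$-facet. So $(F,H)$ has at most $d$ preimages. Since there are $E_k(S/p)$ $(\le k)$-facets through $p$, the lemma follows.
\end{proof}

\subsection{From the recursion to the lower bound}

For a set $S$ in a space of dimension $d$, we define its \emph{excess} by
\[
X_k(S)=\frac{E_k(S)}{d+1}-\binom{k+d}{d}\quad (k\ge0),\qquad X_{-1}(S)=0 .
\]
Theorem \ref{thm:main} states that $X_k(S)\ge0$. Note that the excess of $S/p$ is computed in dimension $d-1$.

\begin{proposition}\label{prop:recursion}
Let $d\ge2$, $k\ge0$ and $n\ge2k+d+1$. For every vertex $p$ of $\Conv(S)$,
\begin{equation}\label{eq:recursion}
X_k(S)\ge X_{k-1}(S\setminus\{p\})+X_k(S/p).
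\end{equation}
\end{proposition}

\begin{proof}
Lemmas \ref{lem:split} and \ref{lem:rotation} give
\[
\frac{E_k(S)}{d+1}\ge\frac{E_{k-1}(S\setminus\{p\})}{d+1}+\frac{E_k(S/p)}{d}.
\]
It remains to subtract the identity $\binom{k+d}{d}=\binom{k-1+d}{d}+\binom{k+d-1}{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We argue by induction on $d+k$. For $d=1$, there are exactly two $j$-facets for each $j\le n-1$, so that $E_k(S)=2(k+1)$ and $X_k(S)=0$.

Let $d\ge2$. The set $S/p$ has $n-1\ge 2k+(d-1)+1$ points, hence $X_k(S/p)\ge0$ by the induction hypothesis. If $k\ge1$, the set $S\setminus\{p\}$ has $n-1\ge2(k-1)+d+1$ points, hence $X_{k-1}(S\setminus\{p\})\ge0$. If $k=0$, this term vanishes by convention. We conclude with \eqref{eq:recursion}.
\end{proof}

\section{The case of equality: proof of Theorem \ref{thm:equality}}\label{sec:equality}

In this section, $d\ge2$. We call $S$ \emph{$k$-tight} if it satisfies \eqref{eq:range} and $X_k(S)=0$.

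\subsection{The structure of tight sets}

\begin{lemma}\label{lem:tight}
Let $S$ be $k$-tight.
\begin{enumerate}
\item If $k\ge1$, then $S\setminus\{p\}$ is $(k-1)$-tight for every vertex $p$ of $\Conv(S)$.
\item The polytope $\Conv(S)$ is a simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:main}, both terms on the right-hand side of \eqref{eq:recursion} are non-negative. They must then vanish, which proves the first assertion.

We prove the second one by induction on $k$. For $k=0$, the $d$-polytope $\Conv(S)$ has $E_0(S)=d+1$ facets, so it is a simplex.

Let $k\ge1$ and suppose that the vertex set $V$ of $\Conv(S)$ has at least $d+2$ elements. For each $p\in V$, the polytope $\Conv(S\setminus\{p\})$ is a simplex by the induction hypothesis, and all points of $V\setminus\{p\}$ are among its vertices. Hence $\#V=d+2$ and
\[
S\setminus\{p\}\subset\Conv(V\setminus\{p\})\quad\text{for every }p\in V.
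\]
Since $n\ge d+3$, there is a point $x\in S\setminus V$, and it belongs to all these $d+2$ simplices.

The coefficients of a non-trivial affine dependence of $V$ are all non-zero, so two of them, attached to points $p$ and $q$, have the same sign. The hyperplane $\Aff(V\setminus\{p,q\})$ then strictly separates $p$ from $q$. It follows that $\Conv(V\setminus\{p\})\cap\Conv(V\setminus\{q\})$ is contained in this hyperplane. So the hyperplane contains $x$ in addition to $d$ points of $V$, which contradicts general position.
\end{proof}

\begin{proposition}\label{prop:chains}
A $k$-tight set has at least $(d+1)(k+1)$ points.
\end{proposition}

\begin{proof}
Let $P=\{p_0,\dots,p_d\}$ be the vertex set of the simplex $\Conv(S)$.

\medskip
\noindent\textbf{Step 1. A chain issued from each vertex.}
Fix $a\in\{0,\dots,d\}$ and put $p_a^0=p_a$ and $S_a^0=S$. For $1\le i\le k$, we define inductively $S_a^i=S_a^{i-1}\setminus\{p_a^{i-1}\}$. By Lemma \ref{lem:tight}, this set is $(k-i)$-tight and its convex hull is a simplex. The $d$ points of $P\setminus\{p_a\}$ are vertices of that simplex, and we call $p_a^i$ the remaining vertex. We obtain in this way $k+1$ distinct points $p_a^0,\dots,p_a^k$, none of which belongs to $P\setminus\{p_a\}$. By construction,
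\begin{equation}\label{eq:nested}
\#(S\setminus S_a^i)=i\quad\text{and}\quad S_a^i\subset\Conv\big(\{p_a^i\}\cup (P\setminus\{p_a\})\big),\qquad 0\le i\le k.
\end{equation}

\noindent\textbf{Step 2. The chains are disjoint.}
Suppose that $x=p_a^i=p_b^j$ with $a\ne b$ and $0\le i,j\le k$. Then $x\notin P$, so that by general position $x$ is interior to $\Conv(P)$. Consequently, the hyperplane
\[
\Pi=\Aff\big(\{x\}\cup (P\setminus\{p_a,p_b\})\big)
\]
strictly separates $p_a$ from $p_b$. By \eqref{eq:nested}, the set $S_a^i$ lies in the closed side of $\Pi$ which contains $p_b$. The open side containing $p_a$ has therefore at most $i$ points of $S$. Symmetrically, the other open side has at most $j$ points of $S$. As $\Pi$ contains exactly $d$ points of $S$, we get
\[
n\le d+i+j\le 2k+d,
\]
which contradicts \eqref{eq:range}. The $d+1$ chains are thus pairwise disjoint, and $n\ge(d+1)(k+1)$.
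\end{proof}

\subsection{An extremal configuration}

To complete the proof of Theorem \ref{thm:equality}, we assume that $n\ge(d+1)(k+1)$ and we exhibit a $k$-tight set, following \cite{AGOR09}. Let $v_0,\dots,v_d$ span $\R^d$ and have sum zero. We form a set $S_0$ of $n$ distinct points on the open rays $\{tv_a:t>0\}$, with at least $k+1$ points on each ray. The \emph{rank} of a point of $S_0$ is the number of points of $S_0$ on the same ray which are farther from the origin.

We call a $d$-subset of $S_0$ \emph{admissible} if its points lie on $d$ distinct rays and the sum of their ranks is at most $k$. There are $d+1$ choices for the omitted ray and $\binom{k+d}{d}$ choices for the ranks. Hence there are $(d+1)\binom{k+d}{d}$ admissible subsets.

We claim that if $S$ is a small enough perturbation of $S_0$ in general position, then every $(\le k)$-facet of $S$ is supported by the perturbation of an admissible subset. Otherwise, there are a non-admissible set $F$ and a sequence of perturbations converging to $S_0$, in each of which the perturbation of $F$ supports a $(\le k)$-facet. Along a subsequence, the corresponding half-spaces converge to
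\[
H=\{x:\langle u,x\rangle>\beta\},\qquad \|u\|=1 .
\]
Then $F\subset\partial H$, and $H$ contains at most $k$ points of $S_0$. Since the vectors $v_a$ span $\R^d$ and have sum zero, one of them satisfies $\langle u,v_a\rangle>0$. If $\beta\le0$, the whole corresponding ray is in $H$, which is impossible. So $\beta>0$, and $\partial H$ meets each ray at most once. The points of $F$ are therefore on distinct rays, and all the points beyond them on these rays are in $H$. This shows that $F$ is admissible, a contradiction.

Each $d$-subset supports at most one $(\le k)$-facet, so the claim gives $E_k(S)\le(d+1)\binom{k+d}{d}$. By Theorem \ref{thm:main}, the set $S$ is $k$-tight. Together with Proposition \ref{prop:chains}, this proves Theorem \ref{thm:equality}.\qed

\section{Extension to a stronger bound for high levels}\label{sec:improved}

\subsection{Proof of Theorem \ref{thm:improved}}

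We use the following result of Aichholzer, Garc\'ia, Orden and Ramos \cite{AGOR07}. For every set $S$ of $n$ points in general position in the plane and every $0\le k<\lfloor (n-2)/2\rfloor$,
\begin{equation}\label{eq:planar}
E_k(S)\ge3\binom{k+2}{2}+\sum_{j=\lfloor n/3\rfloor}^{k}(3j+3-n).
\end{equation}

Put $t=3k+d+1-n$. We have to show that $X_k(S)\ge\varphi_d(t)/3$ whenever $n\ge2k+d+2$, and we proceed by induction on $d+k$.

For $d=2$, the condition on $n$ is the one required in \eqref{eq:planar}. The sum in \eqref{eq:planar} equals $\sum_{b\ge0}(t-3b)_+$, which is $\varphi_2(t)$ by \eqref{eq:phi}. For $k=0$, we have $t<0$ and the claim reduces to Theorem \ref{thm:main}.

Let $d\ge3$ and $k\ge1$. The induction hypothesis applies to $S\setminus\{p\}$ at level $k-1$, for which the parameter $t$ becomes $t-2$. It also applies to $S/p$ at level $k$ in dimension $d-1$, for which the parameter $t$ is unchanged. Proposition \ref{prop:recursion} then yields
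\[
3X_k(S)\ge\varphi_d(t-2)+\varphi_{d-1}(t)=\varphi_d(t),
\]
where the equality is obtained by multiplying \eqref{eq:phi} by $1-z^2$.\qed

\subsection{Random hyperplanes: proof of Corollary \ref{cor:random}}

The rational function in \eqref{eq:phi} has a pole of order $d+1$ at $z=1$. Its other poles are on the unit circle and have smaller order. Therefore
\begin{equation}\label{eq:asymp}
\varphi_d(t)\underset{t\to\infty}{\sim}\frac{t^d}{3\cdot2^{d-2}\,d!}.
\end{equation}

Let $S_n$ consist of $n$ independent points with law $\mu$, which are almost surely in general position, and let $k=\lfloor yn\rfloor$. For large $n$, we have $n\ge2k+d+2$. Each $d$-subset then supports at most one $(\le k)$-facet, so that
\[
\E[E_k(S_n)]=\binom nd\,\PR\big(\min(B_n,\,n-d-B_n)\le k\big),
\]
where, conditionally on $Y$, the variable $B_n$ is binomial with parameters $n-d$ and $Y$. By the law of large numbers, the conditional probability of the last event tends to $0$ on $\{Y>y\}$. Dominated convergence gives
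\[
\limsup_{n\to\infty}\frac{\E[E_k(S_n)]}{\binom nd}\le\PR(Y\le y).
\]
On the other hand, Theorem \ref{thm:improved} and \eqref{eq:asymp} show that
\[
\liminf_{n\to\infty}\frac{\E[E_k(S_n)]}{\binom nd}\ge(d+1)\Big(y^d+\frac{(3y-1)_+^d}{9\cdot2^{d-2}}\Big)
=(d+1)\Big(y^d+\big(\tfrac32\big)^{d-2}\big(y-\tfrac13\big)_+^d\Big).
\]
Combining the two inequalities proves the corollary.\qed

\begin{thebibliography}{99}

\bibitem{AAFRS}
B.~M. \'Abrego, O. Aichholzer, S. Fern\'andez-Merchant, P. Ramos and G. Salazar.
The 2-page crossing number of $K_n$.
\emph{Discrete Comput. Geom.} 49 (2013), 747--777.

\bibitem{AF}
B.~M. \'Abrego and S. Fern\'andez-Merchant.
A lower bound for the rectilinear crossing number.
\emph{Graphs Combin.} 21 (2005), 293--300.

\bibitem{AGOR07}
O. Aichholzer, J. Garc\'ia, D. Orden and P. Ramos.
New lower bounds for the number of $(\le k)$-edges and the rectilinear crossing number of $K_n$.
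\emph{Discrete Comput. Geom.} 38 (2007), 1--14.

\bibitem{AGOR09}
O. Aichholzer, J. Garc\'ia, D. Orden and P. Ramos.
New results on lower bounds for the number of $(\le k)$-facets.
\emph{European J. Combin.} 30 (2009), 1568--1574.

\bibitem{CS}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
\emph{Discrete Comput. Geom.} 4 (1989), 387--421.

\bibitem{Lovasz}
L. Lov\'asz.
On the number of halving lines.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 14 (1971), 107--108.

\bibitem{LVWW}
L. Lov\'asz, K. Vesztergombi, U. Wagner and E. Welzl.
Convex quadrilaterals and $k$-sets.
In \emph{Towards a Theory of Geometric Graphs}, Contemp. Math. 342, Amer. Math. Soc. (2004), 139--148.

\bibitem{SW}
E. Streltsova and U. Wagner.
Sublevels in arrangements and the spherical arc crossing number of complete graphs.
arXiv:2504.07770 (2025).

\bibitem{Welzl}
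E. Welzl.
Entering and leaving $j$-facets.
\emph{Discrete Comput. Geom.} 25 (2001), 351--364.

\end{thebibliography}

\end{document}
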